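\documentclass[11pt,reqno]{amsart}

\usepackage{mathtools,amssymb,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand\Cay{\mathrm{Cay}}
\newcommand\Haar{\mathrm{Haar}}
\newcommand\Dih{\mathrm{Dih}}
\newcommand\Z{\mathbb{Z}}

\begin{document}

\title{Hamilton paths in generalized dihedral Cayley graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every connected Cayley graph of valency at least $3$ on a sufficiently large generalized dihedral group is Hamilton-connected or Hamilton-laceable. In particular, all but finitely many honeycomb toroidal graphs are Hamilton-laceable, which answers a question of Alspach up to finitely many cases. For nonbipartite graphs no bound on the order is needed. The main step is a construction of Hamilton paths with prescribed ends in cubic Haar graphs over abelian groups of odd order.

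\textit{Key words:} Hamilton-laceable; Hamilton-connected; Cayley graph; generalized dihedral group; Haar graph; honeycomb toroidal graph.

\textit{MSC2020:} 05C45, 05C25.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

For an inverse-closed subset $S$ of a finite group $G$ with $1\notin S$, the \emph{Cayley graph} $\Cay(G,S)$ has vertex set $G$ and edges $\{g,sg\}$ with $s\in S$. A graph is \emph{Hamilton-connected} if any two of its vertices are the ends of a Hamilton path. A bipartite graph is \emph{Hamilton-laceable} if this holds for any two vertices on opposite sides. Chen and Quimpo~\cite{CQ} showed that a connected Cayley graph of valency at least $3$ on an abelian group always has one of these properties.

The next groups to consider are the \emph{generalized dihedral groups} $\Dih(A)=A\rtimes\langle\sigma\rangle$, where $A$ is a finite abelian group inverted by the involution $\sigma$.

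\begin{question}\label{que:main}
Is every connected Cayley graph of valency at least $3$ on a generalized dihedral group Hamilton-connected or Hamilton-laceable?
\end{question}

Alspach, Chen and Dean~\cite{ACD} answered this affirmatively when $|A|$ is even. When $|A|$ is odd, even the existence of a Hamilton cycle was open for a long time. Alspach and Zhang~\cite{AZ} found one in the cubic dihedral case. Chen, Ou, Qin, Xia and Yuan~\cite{COQXY} found one in general, also for digraphs, and so proved a conjecture of Holszty\'nski and Strube~\cite{HS}. Their argument shows that certain sets of ends of Hamilton paths have a large sumset, but it does not prescribe the ends.

At the centre of Question~\ref{que:main} are the \emph{honeycomb toroidal graphs}, which are bipartite cubic Cayley graphs on generalized dihedral groups~\cite{AD}. Alspach~\cite[Research Problem~1]{Alspach} singled out the following problem, and pointed out that a positive solution would settle Question~\ref{que:main}.

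\begin{question}\label{que:htg}
Is every honeycomb toroidal graph Hamilton-laceable?
\end{question}

For odd $|A|$, the closest earlier work that we know of is by Alspach, Chen and McAvaney~\cite{ACM}. It concerns a cycle of length $2n$ with chords $\{2i,2i+r\}$, where $r$ is odd. It establishes Hamilton-laceability for $r\in\{3,5,7,9\}$, for $n$ large compared with $r^2$, and in some arithmetic families. A reduction to such graphs, due to McGuinness, is described in~\cite{Alspach}. Morris and Wilk~\cite{MW} checked by computer all Cayley graphs of order less than $48$.

We answer Question~\ref{que:main} for all but finitely many groups.

\begin{theorem}\label{thm:main}
There is an absolute constant $n_0$ such that every connected Cayley graph of valency at least $3$ on a generalized dihedral group of order at least $n_0$ is Hamilton-laceable if it is bipartite, and Hamilton-connected otherwise.
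\end{theorem}

For these graphs, the Hamilton cycle of~\cite{COQXY} is thus strengthened to a Hamilton path between every pair of vertices that is not excluded by a bipartition. In the nonbipartite case there are no exceptions.

\begin{theorem}\label{thm:nonbip}
Every connected nonbipartite Cayley graph of valency at least $3$ on a generalized dihedral group is Hamilton-connected.
\end{theorem}

\begin{corollary}\label{cor:htg}
All but finitely many honeycomb toroidal graphs are Hamilton-laceable.
\end{corollary}

Our results fall short of a complete answer to the two questions. The constant $n_0$ is effective but very large, and we do not decide the finitely many remaining cases; see Remark~\ref{rem:rest}.

\section{Preliminaries}\label{sec:prelim}

We use the notation of~\cite{COQXY}. Let $S$ be a nonempty subset of a finite abelian group $A$. The \emph{Haar graph} $\Haar(A,S)$ has vertices $a_+$ and $a_-$ for $a\in A$, and \emph{$s$-edges} $\{a_+,(a+s)_-\}$ for $s\in S$. We call the vertices $a_+$ black and the vertices $a_-$ white. Put $D(S)=\langle s-t\mid s,t\in S\rangle$. The following facts are elementary~\cite[Lemma~2.2]{COQXY}. The graph $\Haar(A,S)$ is isomorphic to $\Cay(\Dih(A),S\sigma)$, and to $\Haar(A,S+c)$ for every $c\in A$. Translations by elements of $A$ are automorphisms. If $0\in S$, then the components are copies of $\Haar(D(S),S)$, one for each coset of $D(S)$.

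We need the following known results.

\begin{theorem}\label{thm:known}
The following statements hold:
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item\label{it:CQ} \textup{\cite{CQ}} A connected nonbipartite Cayley graph of valency at least $3$ on a finite abelian group is Hamilton-connected.
\item\label{it:ACD} \textup{\cite[Theorem~1.8]{ACD}} If $|A|$ is even, then a connected Cayley graph of valency at least $3$ on $\Dih(A)$ is Hamilton-laceable if it is bipartite, and Hamilton-connected otherwise.
\item\label{it:cycle} \textup{\cite[Theorem~1.3]{COQXY}} If $|A|\geq2$, then every connected Cayley graph on $\Dih(A)$ has a Hamilton cycle.
\item\label{it:ACM} \textup{\cite{ACM}} For all sufficiently large $n$, the graphs $\Haar(\Z_n,\{0,1,2\})$ and $\Haar(\Z_n,\{0,1,3\})$ are Hamilton-laceable.
\end{enumerate}
\end{theorem}

The graphs in~\ref{it:ACM} are the cycles with chords of length $r=3$ and $r=5$, as one sees by numbering $i_+$ as $2i$ and $i_-$ as $2i-1$.

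\begin{lemma}\label{lem:edge}
In a connected cubic Haar graph over an abelian group, any two adjacent vertices are the ends of a Hamilton path.
\end{lemma}

\begin{proof}
By Smith's theorem~\cite{Tutte}, each edge of a cubic graph lies in an even number of Hamilton cycles. Hence Theorem~\ref{thm:known}\ref{it:cycle} gives two distinct Hamilton cycles. For $s\in S$, only one $2$-factor avoids all $s$-edges, so one of the two cycles contains an $s$-edge. The translations are transitive on the $s$-edges.
\end{proof}

The next lemma is a routine induction in the manner of~\cite{ACD}; compare also~\cite[Construction~2.4]{COQXY}.

\begin{lemma}\label{lem:lift}
Suppose that $\Haar(A,S)$ is connected. If $0\in T\subseteq S$, $|T|\geq2$ and $\Haar(D(T),T)$ is Hamilton-laceable, then $\Haar(A,S)$ is Hamilton-laceable.
\end{lemma}

\begin{proof}
Adding one element at a time, we may assume that $S=T\cup\{s\}$. Let $B=D(T)$ and $k=|A:B|$. For $i\in\Z_k$, let $H_i$ be the component of $\Haar(A,T)$ on the coset $B-is$. The $s$-edges match the white vertices of $H_i$ with the black vertices of $H_{i+1}$. Let $u$ be a black vertex of $H_0$, and let $v$ be a white vertex of $H_j$, where $0\leq j<k$. If $j=k-1$, concatenate Hamilton paths of $H_0,\dots,H_{k-1}$ by $s$-edges.

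Suppose that $j\leq k-2$. Let $x_0=u$, and let $x_0'$ be another black vertex of $H_0$. For $i=0,\dots,j$ in turn, take a Hamilton path of $H_i$ from $x_i$ to a white vertex $y_i'$, choosing $y_j'=v$. Delete the edge by which it enters $x_i'$. This leaves a path from $x_i$ to a white vertex $y_i$, and a path from $x_i'$ to $y_i'$. For $i<j$, let $x_{i+1}$ and $x_{i+1}'$ be the neighbours of $y_i$ and $y_i'$ along $s$-edges. We obtain disjoint paths from $u$ to $y_j$ and from $x_0'$ to $v$ that cover $H_0,\dots,H_j$. Now join $y_j$ to $x_0'$ through Hamilton paths of $H_{j+1},\dots,H_{k-1}$.
\end{proof}

We also need a simple balancing lemma.

\begin{lemma}\label{lem:signs}
Let $N\geq20$, and let $O\subseteq\{0,\dots,N-1\}$ meet every set of $20$ consecutive integers in this range. Let $\Delta$ be an integer with $|\Delta|\leq N/25$ and $\Delta\equiv|O|\pmod2$. Then there are numbers $\epsilon_k$, equal to $\pm1$ for $k\in O$ and to $0$ otherwise, such that
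\[
\sum_{k<N}\epsilon_k=\Delta\qquad\text{and}\qquad\Big|\sum_{k<l}\epsilon_k-\frac{l\Delta}{N}\Big|\leq2\quad\text{for }0\leq l\leq N.
\]
\end{lemma}

\begin{proof}
Let $k_1<\dots<k_t$ be the elements of $O$, and put $k_{t+1}=N$. For $0\leq i\leq t$, choose an integer $X_i\equiv i\pmod2$ within distance $1$ of $k_{i+1}\Delta/N$. We may take $X_0=0$, and necessarily $X_t=\Delta$. The difference $X_i-X_{i-1}$ is odd and has absolute value at most $2+20/25$, so it is $\pm1$. Take it as $\epsilon_{k_i}$. Each partial sum is then within $1+20/25$ of its target.
\end{proof}

\section{Hamilton paths in cubic Haar graphs}\label{sec:cubic}

This section is devoted to the following proposition.

\begin{proposition}\label{prop:cubic}
There is a constant $n_1$ such that every connected cubic Haar graph over an abelian group of odd order at least $n_1$ is Hamilton-laceable.
\end{proposition}

In Subsection~\ref{subsec:tracks} we draw the graph on a torus and define its width. Two special families are treated in Subsection~\ref{subsec:special}, graphs of bounded width in Subsection~\ref{subsec:narrow}, and graphs of large width in Subsection~\ref{subsec:wide}.

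Throughout the section, $A$ has odd order $n$, the set $S=\{s_0,s_1,s_2\}$ has size $3$, and $\Gamma=\Haar(A,S)$ is connected. We fix $u=0_+$ and a white vertex $v$. By translation, it suffices to find a Hamilton path from $u$ to $v$.

\subsection{Coordinates and tracks}\label{subsec:tracks}

A \emph{relation} is a triple of integers $(c_0,c_1,c_2)$ with $\sum c_i=0$ and $\sum c_is_i=0$. The \emph{size} of a triple is $\max|c_i|$. The \emph{width} $m$ of $\Gamma$ is the least size of a nonzero relation. It does not depend on the ordering of $S$, which we are free to choose.

Given an ordering, identify $A$ with $\Z^2/\Lambda$, where $\Lambda$ is the kernel of the map
\[
(x,y)\longmapsto(y-x)s_0+xs_1-ys_2.
\]
Then $m$ is the least value of the norm $\|(x,y)\|=\max\{|x|,|y|,|y-x|\}$ on $\Lambda\setminus\{0\}$. As $n$ is odd, no member of a basis of $\Lambda$ has both coordinates even, and the two members of a basis do not both have even second coordinate.

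Subtract $s_0$ from the name of every white vertex. The neighbours of $(x,y)_+$ are then $(x,y)_-$, $(x+1,y)_-$ and $(x,y-1)_-$. The edges of the first two kinds form the \emph{rows}. Read from left to right, row $y$ is
\[
\dots,\ (x,y)_-,\ (x,y)_+,\ (x+1,y)_-,\ (x+1,y)_+,\ \dots.
\]
The edges of the third kind are \emph{rungs}. A \emph{lift} of $v$ is a point $(p,M)\in\Z^2$ with $v=(p,M-1)_-$. The lifts form a coset of $\Lambda$. If $v$ was originally named $a_-$, then $(p,M)$ is a lift exactly when
\begin{equation}\label{eq:lift}
a=(M-p)s_0+ps_1+(1-M)s_2.
\end{equation}
The neighbours of $u$ have lifts $(0,0)$, $(0,1)$ and $(1,1)$.

A point $z_0\in\Z^2$ and a word $w=w_0\cdots w_{M-1}$ over $\{0,1\}$ define a \emph{track}, namely the sequence of points given by $z_{i+1}=z_i+(w_i,1)$. Its $i$th \emph{crossing}, for $0\leq i<M$, is the row edge with ends
\[
b_i=(z_i)_+\qquad\text{and}\qquad t_i=(z_{i+1}-(0,1))_-.
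\]
We call $b_i$ its \emph{bottom} and $t_i$ its \emph{top}. Note that
\begin{equation}\label{eq:ends}
\text{the left end of the crossing is $t_i$ if $w_i=0$, and $b_i$ if $w_i=1$.}
\end{equation}
The rungs of the track are $e_i=t_{i-1}b_i$ for $1\leq i<M$. A track with $z_M-z_0\in\Lambda$ may be declared \emph{closed}, in which case it also has the rung $t_{M-1}b_0$. All other tracks are \emph{open}.

A family of tracks is \emph{simple} if its crossings are pairwise vertex-disjoint in $\Gamma$. Take a simple family with exactly one open track, running from $(0,0)$ to a lift of $v$. From the union of the rows, delete all its crossings and add all its rungs. Then $u$ and $v$ have degree $1$, and every other vertex has degree $2$. So this \emph{associated subgraph} consists of a path from $u$ to $v$ and possibly some cycles. Our task is to make it connected.

\subsection{Two special families}\label{subsec:special}

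\begin{lemma}\label{lem:special}
The graph $\Gamma$ is Hamilton-laceable in each of the following cases:
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item\label{it:square} $\Lambda=\ell\Z^2$ for some $\ell\geq3$.
\item\label{it:three} $s_1-s_0$ has order $\ell=3$, and $n\geq9$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:edge}, we may assume that $v$ is not adjacent to $u$. Write $\Lambda=\langle(\ell,0),(\tau,h)\rangle$, where $h=n/\ell\geq\ell$ is odd, and $\tau=0$ in case~\ref{it:square}. The rows of $\Gamma$ are $h$ disjoint cycles. Choose a lift $(p,h+j)$ with $0\leq j<h$; only the residue of $p$ modulo $\ell$ matters. If $j=0$, take any word of length $h$ whose number of ones is congruent to $p$. Its track crosses each row once, and the associated subgraph is a Hamilton path.

Let $j\geq1$. Consider words $\alpha\beta\alpha'$, where $\alpha,\beta,\alpha'$ have lengths $j,h-j,j$ and contain $a,b,a'$ ones, respectively. We require that either $j$ is even and $\alpha'=\alpha$, or $j$ is odd and $\alpha'$ is obtained from $\alpha$ by changing one $0$ to $1$. Modulo $\Lambda$, the point $z_{h+i}$ lies $a+b-\tau$ or $a'+b-\tau$ units to the right of $z_i$, for $0\leq i\leq j$. Hence the track is simple and ends at a lift of $v$ provided that
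\begin{equation}\label{eq:special}
a+b+a'\equiv p,\qquad a+b\not\equiv\tau,\qquad a'+b\not\equiv\tau\pmod\ell.
\end{equation}

Rows $0,\dots,j-1$ are crossed twice and the others once. By~\eqref{eq:ends}, a row crossed twice with equal letters joins each bottom to the top of the other crossing. A row crossed with different letters joins bottom to bottom and top to top. We have either an even number of rows of the first kind and none of the second, or exactly one row of the second kind. In both cases the associated subgraph is connected. It remains to solve~\eqref{eq:special}.

In case~\ref{it:square}, the numbers $a+b$ and $a'+b$ lie in $[0,\ell]$. For even $j$, the sum $a+b+a'$ takes all values in $[0,\ell+j]$, and for odd $j$ it takes all values in $[1,\ell+j-1]$. Only the two extreme values can violate the last two conditions in~\eqref{eq:special}. So every residue is attained, except for $p\equiv0,1$ when $j=1$, and these give neighbours of $u$.

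In case~\ref{it:three}, given the first condition, the other two say that $a,a'\not\equiv p-\tau$. If $j$ is even, the congruence $2a+b\equiv p$ has two solutions with $a\in\{0,1,2\}$ and $b\in\{0,1\}$. They have different values of $a$, so one of them works. If $j$ is odd, then $h-j\geq2$, so $b$ can be chosen to satisfy the first condition. Take $a\in\{0,1,2\}$ with $a\equiv p-\tau+1$. This is allowed when $j\geq3$. When $j=1$, nonadjacency gives $p-\tau\equiv2$, so $a=0$, which is again allowed.
\end{proof}

\subsection{Graphs of bounded width}\label{subsec:narrow}

Here we use a single open track. We first study how its connectivity changes when a letter is changed. The operation is the classical switching of a transition in an Euler trail~\cite{Kotzig}.

Let $\pi$ be a permutation of $\{0,\dots,M-1\}$. For a word $w$ of length $M$, define a multigraph $\Sigma(w)$ on formal vertices $b_i,t_i$, whose left and right ends are named by~\eqref{eq:ends}. Its edges are the rungs $e_i=t_{i-1}b_i$ and, for each $i$, a \emph{row edge} from the right end of crossing $i$ to the left end of crossing $\pi(i)$. Thus $\Sigma(w)$ consists of one path and possibly some cycles. Suppose that the track of $w$ is simple and crosses every row, and that $\pi(i)$ is the next crossing to the right of crossing $i$. Then the associated subgraph is a subdivision of $\Sigma(w)$.

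To \emph{flip} $i$ is to change the letter $w_i$. This exchanges the row edges at $b_i$ and $t_i$ and alters nothing else. When a component is traversed, the \emph{direction} of a rung $e_i$ on it is up if it is traversed from $t_{i-1}$ to $b_i$, and down otherwise.

\begin{lemma}\label{lem:flip}
Let $1\leq i\leq M-2$. The following statements hold:
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item\label{it:merge} If $e_i$ and $e_{i+1}$ lie in different components of $\Sigma(w)$, then flipping $i$ merges these components. A traversal of the new component induces a traversal of each old one, and gives $e_i$ and $e_{i+1}$ opposite directions.
\item\label{it:single} Suppose that $\Sigma(w)$ is a path. If $e_i$ and $e_{i+1}$ have the same direction, then flipping $i$ gives a path. Otherwise it gives two components, one containing $e_i$ and the other $e_{i+1}$.
\item\label{it:pair} Suppose that $\Sigma(w)$ is a path and $i+2\leq k\leq M-3$. Suppose also that $\pi(k)=i$, $\pi(k+1)=i+1$ and $w_i=w_{i+1}=w_k=w_{k+1}=0$. Then flipping $i$ together with a suitable one of $i+1$ and $k$ gives a path.
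\end{enumerate}
\end{lemma}

\begin{proof}
\ref{it:merge} One of the two components is a cycle, and the flip cuts it open and inserts it into the other. In the result, $e_i$ and $e_{i+1}$ both point towards crossing $i$ or both point away from it.

\ref{it:single} Two edges of the path enter crossing $i$, and two leave it. If the rungs have the same direction, the flip joins the two entering edges and joins the two leaving edges. This reverses the segment between the two visits to the crossing. Otherwise the flip closes that segment into a cycle.

\ref{it:pair} Flip $i$. There are now row edges $b_kb_i$ and $b_{k+1}t_{i+1}$. So $e_k$ and $e_i$ lie in one component and have opposite directions, while $e_{k+1}$ and $e_{i+2}$ lie in one component and have the same direction.

If there are two components, then $e_k$ and $e_{i+1}$ lie in different ones by~\ref{it:single}. Hence one of the pairs $(e_k,e_{k+1})$ and $(e_{i+1},e_{i+2})$ is split between the components, and~\ref{it:merge} applies. If there is one component, then $e_i$ and $e_{i+1}$ have the same direction, by~\ref{it:single} applied to flipping $i$ back. So $e_k$ and $e_{i+1}$ have opposite directions. Hence one of the two pairs consists of rungs with the same direction, and~\ref{it:single} applies.
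\end{proof}

\begin{lemma}\label{lem:narrow}
If $m\geq4$ and $n$ is sufficiently large in terms of $m$, then $\Gamma$ is Hamilton-laceable.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:edge}, we may assume that $v$ is not adjacent to $u$. Order $S$ so that $(m-g,g,-m)$ is a relation with $m/2\leq g\leq m$. Then $\lambda=(g,m)$ is a shortest nonzero vector of $\Lambda$, so it belongs to a basis. As $\lambda\neq(2,4)$, we have $g\geq3$. Let $\psi(x,y)=gy-mx$. Then $\psi(\Lambda)=n\Z$, and $\psi$ decreases to the right along each row. Implied constants below depend only on $m$.

\emph{Step 1: the admissible words.} Choose a lift $d=(p,M)$ of $v$ with
\[
n/2<\psi(d)\leq3n/2\qquad\text{and}\qquad m+2\leq p<m+2+2g.
\]
There are two such lifts, differing by $\lambda$; we decide between them in Step~4. Choose $\mu\in\Lambda$ with $\psi(\mu)=n$ such that $d-\mu=(\delta,j)$ satisfies $0\leq\delta<g$. The point $(\delta,j)$ is the same for both lifts, and $\lambda,\mu$ is a basis of $\Lambda$. Let $w^0$ be the word of length $M$ whose ones are in the following positions:
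\begin{enumerate}[label=\textup{(\Roman*)},leftmargin=3em]
\item position $0$, if $j\leq1$;
\item none, if $j\geq2$ and $\delta\neq0$;
\item positions $0$ and $M-j$, if $j\geq2$ and $\delta=0$.
\end{enumerate}
Put $a=\lfloor\psi(d)/(2g)\rfloor-20m^2$, and call $Z=\{a,\dots,M-a\}$ the \emph{zone}. Since $M=(\psi(d)+mp)/g$, we have $40m^2\leq|Z|=O(1)$. In case (III) we have $a-j\geq n/(4g)-O(1)$. So the ones of $w^0$ are far from $Z$.

A word of length $M$ is \emph{admissible} if it agrees with $w^0$ outside $Z$, has exactly $p$ ones, and has at most two ones in any $m$ consecutive positions. Such words exist, and their tracks from $(0,0)$ end at $d$.

\emph{Step 2: admissible tracks are simple and have the same permutation $\pi$.} In the cylinder $\Z^2/\langle\lambda\rangle$, the preimage of the track consists of its translates by multiples of $\mu$. Within one translate, points on the same row have indices congruent modulo $m$. Moreover, $z_{i+m}$ lies at least $g-2\geq1$ units to the left of $z_i$.

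For $i$ within distance $2m$ of $Z$, we have $\psi(z_i)=\psi(d)/2+O(1)$. On every other translate, $\psi$ differs from this value by at least $n/4-O(1)$. Thus translates can meet only if the part $I$ of the track before the zone meets the part $F$ of its translate by $-\mu$ after the zone. These parts do not depend on the admissible word. The points of $I$ are $(0,0)$ and points $(w_0,y)$ with $y\geq1$. Those of $F$ have the form
\begin{align*}
&(\delta,y)\text{ with }y\leq j&&\text{in cases (I) and (II)},\\
&(-1,y)\text{ with }y\leq0,\text{ or }(0,y)\text{ with }1\leq y\leq j&&\text{in case (III)}.
\end{align*}
As $g\geq3$, a point of $I$ and a point of $F$ are congruent modulo $\lambda$ only if they are equal. This never happens in cases (II) and (III). In case (I) it requires $(\delta,j)\in\{(0,0),(0,1),(1,1)\}$, which we have excluded.

So the track is simple, and it crosses every row since $M\geq m$. The same observations show that the order of the crossings along each row does not depend on the admissible word. Let $\pi$ be the common permutation. Then
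\begin{equation}\label{eq:pi}
\pi(i)=i-m\quad\text{for all $i$ within distance $m$ of $Z$.}
\end{equation}
We use this $\pi$ to define $\Sigma(w)$ for every word $w$. It suffices to find an admissible $w$ for which $\Sigma(w)$ is connected.

\emph{Step 3: every component of $\Sigma(w^0)$ meets a crossing in $Z$.} A subpath that avoids these crossings also occurs in the associated subgraph of any admissible word. In the cylinder it is confined between two consecutive translates of the zone. We may therefore follow it in the plane, where it meets only the translates of $I$ and $F$ by multiples of $\lambda$.

By~\eqref{eq:ends}, a rung between two letters $0$ takes a path moving right up one row, and a path moving left down one row. A rung between the letters $1,0$ turns a path moving left into one moving right, and a rung between $0,1$ does the opposite. Call these \emph{$10$-turns} and \emph{$01$-turns}. Between turns, a path uses at most one rung of each translate of $I$ and of $F$.

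A cycle that avoids $Z$ and has no turns lifts to a path moving right with period $c\lambda$ for some $c\geq1$. In one period it rises by $cm$ rows but uses at most $2c$ rungs, which is impossible. A cycle with turns has turns of both types, which can happen only in case (III). We now examine the three cases, assuming that the subpaths concerned avoid $Z$.

In case (I), the path leaves $u$ moving left, and must reach $v$ moving right. So it reaches the translate of the turn $e_1$ by $-c\lambda$ for some $c\geq1$. To do so it descends at least $cm-1$ rows using at most $2c-1$ rungs, a contradiction.

In case (II), the path moves right from row $0$ to the translate of $v=(\delta,j-1)_-$ by $c\lambda$ for some $c\geq0$. It rises at least $cm+1$ rows using at most $2c$ rungs, again a contradiction.

In case (III), the path begins with $u,(0,0)_-,(0,1)_+$, passing through one $10$-turn. The other $10$-turn has ends $(1,0)_-$ and $(1,1)_+$. Consider a path moving right from $(0,1)_+$, $(1,0)_-$ or $(1,1)_+$. For $c\geq1$, it uses at most $2c-1$ rungs before abscissa $cg-1$, so it arrives there in a row $y\leq2c<cm-1$. It therefore misses the translate by $c\lambda$ of the $01$-turn, which lies in rows $cm-1$ and $cm$. It also misses that of $v$, which lies at abscissa $cg$ in a row above $cm$. Hence these three paths reach $Z$. This deals with the path from $u$ and with all cycles that have turns.

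\emph{Step 4: parity.} Call $e_a,\dots,e_{M-a+1}$ the \emph{zone rungs}. By~\eqref{eq:pi}, zone rungs $e_k$ and $e_{k-m+1}$ are joined in $\Sigma(w^0)$ by the row edge $b_kt_{k-m}$. So zone rungs with indices congruent modulo $m-1$ lie in the same component and have the same direction. In particular, by Step~3, the graph $\Sigma(w^0)$ has at most $m-1$ components.

We claim that, for a suitable choice of $d$,
\begin{equation}\label{eq:odd}
\begin{gathered}
\text{two zone rungs whose indices have different parity}\\
\text{lie in one component of $\Sigma(w^0)$ and have the same direction.}
\end{gathered}
\end{equation}
If $m$ is even, we have just seen this. Let $m$ be odd, so that $m-1\geq4$. Follow $\Sigma(w^0)$ upwards from each of $e_a,\dots,e_{a+m-2}$. These $m-1$ disjoint paths move right, out of the zone. Such a path can be stopped only by $v$, by $u$ in case (I), or by one of the two ends of the $01$-turn in case (III). So at most three are stopped. Hence one of them, starting from $e_i$ say, returns to the other end of the zone, and passes upwards through a zone rung $e_{i'}$ there. Replacing $d$ by $d+\lambda$ leaves $I$ and $F$ unchanged, and adds $m$ to all indices on $F$. This keeps $i$ and replaces $i'$ by $i'+m$. So~\eqref{eq:odd} holds for one of the two lifts, and we fix that lift.

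\emph{Step 5: the flips.} Choose $10m$ disjoint blocks of $4m$ consecutive positions in $Z$. Starting from $w^0$, we must flip exactly $p'$ zeros in $Z$, where $p'\in\{p,p-1,p-2\}$, so that $m\leq p'\leq4m$.

While the current graph is disconnected, take an unused block. The rungs at its first $m$ crossings meet every component of $\Sigma(w^0)$, and hence every current component. So two consecutive ones lie in different components, and we merge these by Lemma~\ref{lem:flip}\ref{it:merge}. After at most $m-2$ flips we have a path.

By~\eqref{eq:odd} and Lemma~\ref{lem:flip}\ref{it:merge}, the directions of the zone rungs on this path do not alternate. So there is $k\in Z$ such that $e_k$ and $e_{k+1}$ have the same direction. The same lemma shows that $k$ has not been flipped. If the number of flips still required is odd, flip $k$. We still have a path, by Lemma~\ref{lem:flip}\ref{it:single}.

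Make the remaining flips in at most $2m$ pairs. For each pair, take an unused block at distance more than $m$ from $k$, and let $i$ be its first position. By~\eqref{eq:pi} and Lemma~\ref{lem:flip}\ref{it:pair}, we can flip $i$ and one of $i+1$ and $i+m$ and still have a path. There are enough blocks, since $k$ excludes at most two. The final word has at most two ones in any $m$ consecutive positions, so it is admissible.
\end{proof}

\subsection{Graphs of large width}\label{subsec:wide}

Here we use one closed track to cut the torus into strips of two rows, and then pass further tracks through the strips. The basic way of passing through a strip is the vertical fill described in~\cite{Alspach}; see also~\cite{ACD,AZ}.

Put $\xi(x,y)=x-y/2$, so that $\|z\|=\max\{|y|,|\xi(z)|+|y|/2\}$ for $z=(x,y)$. Write $y(z)$ for the second coordinate of $z$.

\begin{lemma}\label{lem:vector}
Suppose that $m\geq10^8$. For every ordering of $S$, there is a member $\lambda=(r+q,2r)$ of a basis of $\Lambda$ such that $r$ is odd, $q$ is even, $0\leq q\leq r/100$ and $100\leq n/(2r)\leq700$.
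\end{lemma}

\begin{proof}
Let $\nu,\nu'$ be a basis of $\Lambda$ with $\|\nu\|=m$. The unit ball of the norm has area $3$, so $3m^2\leq4n$ by Minkowski's theorem. For some $s\in\{1/600,1/300\}$ we have $|\xi(\nu)-sy(\nu)|\geq m/2000$. Indeed, otherwise $|y(\nu)|<0.6m$ and $|\xi(\nu)|<0.1m$, contrary to $\|\nu\|=m$.

A point $i\nu+k\nu'$ on the ray $\xi=sy$, $y>0$, has $|k|=|\xi(\nu)-sy(\nu)|\,y/n$. As $y$ runs over $[n/600,n/200]$, the value $|k|$ runs over an interval $[k_1,3k_1]$ with $k_1>4$. Let $c=1$ if $y(\nu)$ is odd, $c=2$ if $y(\nu)\equiv0\pmod4$, and $c=4$ if $y(\nu)\equiv2\pmod4$. The interval contains a number $k=c\,3^b$ with $b\geq0$. After changing the sign of $\nu'$ if necessary, we get a point $i_0\nu+k\nu'$ on this part of the ray, with $i_0$ real.

There is a residue class of $i$ modulo $12$ on which $\gcd(i,k)=1$ and $y(i\nu+k\nu')\equiv2\pmod4$. If $c=1$, take $i\equiv1\pmod3$ and solve for $i$ modulo $4$. Otherwise $y(\nu')$ is odd, and $i\equiv1\pmod{12}$ works. Choose $i$ in this class with $|i-i_0|\leq6$, and let $\lambda=i\nu+k\nu'$. It is within distance $6m\leq n/10^7$ of the chosen point. Therefore $0\leq\xi(\lambda)\leq y(\lambda)/200$ and $n/700\leq y(\lambda)\leq n/100$. Finally, $\lambda$ belongs to a basis, so $r+q$ is odd and $q$ is even.
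\end{proof}

\begin{lemma}\label{lem:wide}
If $m\geq10^8$, then $\Gamma$ is Hamilton-laceable.
\end{lemma}

\begin{proof}
\emph{Step 1: the lift.} Let $a_-$ be the original name of $v$. Choose a triple $(c_0,c_1,c_2)$ of least size with $\sum c_i=1$ and $\sum c_is_i=a$, and order $S$ so that $c_2\geq1$. Take $\lambda$ from Lemma~\ref{lem:vector}, and put
\[
K=\frac n{2r},\qquad\eta(z)=\xi(z)-\frac q{2r}\,y(z).
\]
Then $\eta(\lambda)=0$, and there is a basis $\lambda,\mu$ of $\Lambda$ with $\eta(\mu)=K$. Note that $y(\mu)$ is odd. Choose a lift $d=(p,M)$ with $|\eta(d)|\leq K/2$ and $0<M\leq2r$.

We have $M>100K$. Otherwise $|\xi(d)|\leq K$, and the triple $(M-p,p,1-M)$ in~\eqref{eq:lift} has size at most $100K$. It differs from $(c_0,c_1,c_2)$, since $1-M\leq0$. Their difference is then a nonzero relation of size at most $200K<m$, which is impossible.

Write $M=2N+\theta$ with $\theta\in\{0,1\}$, and let $\Delta=\xi(d-(0,\theta))$, an integer. Then $N>49K$ and
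\[
|\Delta|\leq K/2+1+Nq/r\leq N/25.
\]

\emph{Step 2: the tracks.} We use an open track $\gamma$ from $(0,0)$ to $d$, and closed tracks $\gamma_0,\dots,\gamma_\kappa$, each running from a point $z$ of row $0$ to $z+\lambda$. Here $\kappa\in\{1,2\}$ is chosen so that
\begin{equation}\label{eq:kappa}
r-q-\theta+\kappa\equiv\Delta\pmod2.
\end{equation}
We specify the letters in pairs, pair $k$ lying in rows $2k$ and $2k+1$. The pairs $11$ and $00$ change $\xi$ by $1$ and $-1$, respectively, and the pairs $10$ and $01$ do not change it. If $\theta=1$, then $\gamma$ ends with a single letter $0$ in row $2N$, and $N<r$.

Pair $k$ of $\gamma_0$ is $1\beta_k$, where
\[
\beta_k=\Big\lfloor\frac{(k+1-N)q}r\Big\rfloor-\Big\lfloor\frac{(k-N)q}r\Big\rfloor.
\]
The sequence $(\beta_k)$ has period $r$ and has $q$ ones in each period, so $\gamma_0$ closes up. Also $\beta_N=0$, and any $20$ consecutive terms include at most one $1$.

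Let $E$ be the set of $k\in\{0,\dots,r-1\}$ with $\beta_k=0$, omitting $N$ if $\theta=1$. Thus $|E|=r-q-\theta$. We distribute $E$ among sets $O,O_1,\dots,O_\kappa$. Put the multiples of $3$ below $N$ into $O$. If $\kappa=2$, put the elements congruent to $2$ modulo $3$ into $O_2$. Put the rest into $O_1$. At least six of $1,4,\dots,19$ now lie in $O_1$, and we use distinct ones for the following changes. Add one of them to $O$ and, if $\kappa=2$, another to $O_2$, keeping both in $O_1$; call these indices \emph{shared}. Then move at most one from $O_1$ to $O$, and at most one from $O_1$ to $O_2$, so that $|O|\equiv\Delta\pmod2$ and, if $\kappa=2$, so that $|O_2|$ is even. The sizes of the sets sum to $|E|+\kappa$, so $|O_1|$ is even by~\eqref{eq:kappa}.

Any $20$ consecutive integers contain at least six from each class modulo $3$, and at most four of these have been removed from the set for that class. So Lemma~\ref{lem:signs} applies to $(N,O,\Delta)$ and, as $q$ is even, to each $(r,O_i,q)$. It gives numbers $\epsilon_k$ for $\gamma$ and for $\gamma_i$, respectively. Let pair $k$ of the track be $11$ if $\epsilon_k=1$, and $00$ if $\epsilon_k=-1$. Call these pairs, and the final single letter of $\gamma$ if there is one, \emph{marked}. Every other pair of $\gamma,\gamma_1,\dots,\gamma_\kappa$ will be $10$ or $01$, as decided in Step~4. Whatever we decide, $\gamma$ ends at $d$ and each $\gamma_i$ closes up.

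On each closed track, $\eta$ stays within $3$ of its initial value. On $\gamma$ it stays in the interval
\[
J=[\min\{0,\eta(d)\}-4,\ \max\{0,\eta(d)\}+4],
\]
which has length at most $K/2+8$. Let $x=\lfloor\min J\rfloor$, and start $\gamma_1$, $\gamma_2$ and $\gamma_0$ at $(x-10,0)$, $(x-20,0)$ and $(x-30,0)$, respectively. Since $K\geq100$, the ranges of $\eta$ on
\begin{equation}\label{eq:order}
\gamma_0,\quad\gamma_2\ (\text{if }\kappa=2),\quad\gamma_1,\quad\gamma,\quad\gamma_0+\mu
\end{equation}
are disjoint and occur in this order. The crossings of any one track lie in distinct rows modulo $2r$. Hence the family is simple.

\emph{Step 3: chains.} First delete the crossings and add the rungs of $\gamma_0$ alone. For $k\in\Z_r$, let \emph{strip} $k$ consist of the parts of rows $2k$ and $2k+1$ between $\gamma_0$ and $\gamma_0+\mu$. We call these its lower and upper \emph{rails}. The strips partition the vertices of $\Gamma$.

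We read off the effect of $\gamma_0$ from~\eqref{eq:ends}. If $\beta_k=0$, its rungs join rows $2k$ and $2k+1$ on its right, and join rows $2k+1$ and $2k+2$ on its left. If $\beta_k=1$, they join rows $2k$ and $2k+1$ on its right to rows $2k+1$ and $2k+2$ on its left, respectively. Since $y(\mu)$ is odd, rows $2k+1$ and $2k+2$ on the left of $\gamma_0$ form the right end of a strip.

Thus each end of a strip is either \emph{capped}, meaning that its two rails are joined there, or is attached rail to rail to the opposite end of a strip. So the strips form \emph{chains}, each of which is either capped at both ends or circular. The strips with $\beta_k=0$ are exactly the leftmost strips of the capped chains. Consequently, a circular chain has no mark, and a capped chain has exactly one mark, except that the chain of a shared index has two. By~\eqref{eq:order}, these two marks are consecutive along the chain.

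\emph{Step 4: the unmarked pairs.} Use $10$ throughout each circular chain. In a capped chain, use $10$ to the left of the marks and $01$ to the right of them.

Call the first bottom of a pair its \emph{entry}, and the second top its \emph{exit}. By~\eqref{eq:ends}, the pair $10$ caps the part of the chain on its right, while the lower and upper rails on its left end at its entry and exit. The pair $01$ does the same with left and right exchanged. Hence, for each unmarked pair, the adjacent part of the chain on its uncapped side is capped at the far end. This part forms a path from the entry of the pair to its exit. These paths cover every circular chain, because $\gamma_1$ passes through every strip.

In a capped chain, what remains is a part that contains the marks and is capped at both ends. The pair $11$ has its entry on the lower left rail and its exit on the upper right rail, and it joins the other two rails. The pair $00$ is its mirror image. In either case, if the part on the left of the pair is capped at the far end, then that part is absorbed into a path, and the entry and exit become connected to the lower and upper right rails, respectively. The mirror statement also holds. Therefore:
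\begin{itemize}[leftmargin=*]
\item with one marked pair, the remaining part is a path from its entry to its exit;
\item with the final single letter of $\gamma$, it is a path from the bottom of that crossing to $v$;
\item with two marked pairs, it consists of a path joining the two entries and a path joining the two exits.
\end{itemize}

If every entry were joined to its own exit, we would have a path from $u$ to $v$ along $\gamma$, and one cycle along each of $\gamma_1,\dots,\gamma_\kappa$. The index shared by $O$ and $O_1$ splices the cycle along $\gamma_1$ into the path. If $\kappa=2$, the other shared index splices in the cycle along $\gamma_2$. Every vertex has been accounted for, so the associated subgraph is a Hamilton path from $u$ to $v$.
\end{proof}

\begin{proof}[\rm\textbf{Proof of Proposition~\ref{prop:cubic}}]
Lemma~\ref{lem:wide} covers $m\geq10^8$. Lemma~\ref{lem:narrow} covers the finitely many values $4\leq m<10^8$ when $n$ is large. Suppose that $m\leq3$, and order $S$ so that $(m-g,g,-m)$ is a relation with $m/2\leq g\leq m$. The case $(g,m)=(1,1)$ would give $s_1=s_2$, and $(g,m)=(2,2)$ would make $n$ even. If $(g,m)=(3,3)$, then $s_1-s_2$ has order $3$, and Lemma~\ref{lem:special}\ref{it:three} applies after reordering. If $(g,m)$ is $(1,2)$ or $(2,3)$, then $S$ is a translate of $\{0,t,2t\}$ or $\{0,t,3t\}$, respectively, for some generator $t$ of $A$. So Theorem~\ref{thm:known}\ref{it:ACM} applies.
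\end{proof}

\section{Proof of main results}\label{sec:main}

\begin{proof}[\rm\textbf{Proof of Theorem~\ref{thm:nonbip}}]
Let the graph be $\Cay(G,S)$ with $G=\Dih(A)$, written multiplicatively. By Theorem~\ref{thm:known}\ref{it:ACD}, we may assume that $|A|$ is odd. As the graph is not bipartite, the set $R=S\cap A$ is nonempty. The subgroup $B=\langle R\rangle$ is normal in $G$. Put $k=|A:B|$.

There are $t_1,\dots,t_{2k}\in S\setminus A$ such that the products $g_i=t_i\cdots t_1$ with $0\leq i<2k$ form a transversal of $B$ in $G$, and $g_{2k}\in B$. For $k>1$ this follows from Theorem~\ref{thm:known}\ref{it:cycle} applied to $G/B$, and for $k=1$ we take $t_1=t_2$. Extend the sequence by $g_{i+2k}=g_ig_{2k}$ for all $i\in\Z$. Then $(i,b)\mapsto g_ib$ induces a bijection to $G$ from the abelian group
\[
Q=(\Z\times B)/\langle(2k,g_{2k}^{-1})\rangle.
\]
The vertex $g_ib$ is adjacent to $g_{i\pm1}b$. It is also adjacent to $g_isb=s^{\pm1}g_ib$ for each $s\in R$. So $\Cay(G,S)$ has a spanning subgraph that is a connected Cayley graph on $Q$. The elements of $R$ have odd order, so this subgraph has valency at least $3$ and contains an odd cycle. It is Hamilton-connected by Theorem~\ref{thm:known}\ref{it:CQ}.
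\end{proof}

\begin{proof}[\rm\textbf{Proof of Theorem~\ref{thm:main}}]
By Theorems~\ref{thm:known}\ref{it:ACD} and~\ref{thm:nonbip}, we may assume that $|A|$ is odd and the graph is bipartite. Then the connection set avoids $A$, so the graph is a connected Haar graph $\Haar(A,S)$ with $|S|\geq3$. By Lemma~\ref{lem:lift}, it suffices to find a $3$-subset $T$ of $S$ such that the components of $\Haar(A,T)$ are Hamilton-laceable. If $|D(T)|\geq n_1$ for some $T$, then Proposition~\ref{prop:cubic} applies.

Suppose that $|D(T)|<n_1$ for every $3$-subset $T$. Then all differences of elements of $S$ have order less than $n_1$, so $|A|\leq n_1^{|S|}$. Thus $|S|$ is as large as we wish if $n_0$ is large. Order $S$ linearly, and colour each increasing triple by its group of relations. This group has index less than $n_1$ in $\{c\in\Z^3\mid c_0+c_1+c_2=0\}$, so the number of colours is bounded. By Ramsey's theorem, there are $t_1<t_2<t_3<t_4$ in $S$ whose four triples have the same relations.

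Comparing $(t_1,t_2,t_3)$ with $(t_2,t_3,t_4)$ shows that $t_1-t_2$, $t_2-t_3$ and $t_3-t_4$ have the same order $\ell$. This order is odd and at least $3$. Let $(c_0,c_1,c_2)$ be a common relation. Comparing $(t_1,t_3,t_4)$ with $(t_2,t_3,t_4)$ gives $c_0(t_1-t_2)=0$. Comparing $(t_1,t_2,t_3)$ with $(t_1,t_2,t_4)$ gives $c_2(t_3-t_4)=0$. Hence $\ell$ divides $c_0$ and $c_2$, and so also $c_1$. Conversely, every triple of multiples of $\ell$ with sum $0$ is a relation. Therefore $T=\{t_1,t_2,t_3\}$ has lattice $\Lambda=\ell\Z^2$, and Lemma~\ref{lem:special}\ref{it:square} completes the proof.
\end{proof}

\begin{remark}\label{rem:rest}
By Lemma~\ref{lem:lift} and Theorems~\ref{thm:known}\ref{it:ACD} and~\ref{thm:nonbip}, a negative answer to Question~\ref{que:main} would already be witnessed by a cubic Haar graph over an abelian group of odd order less than $n_1$. By~\cite{MW}, this order would be at least $25$. We know of no such graph. Our constructions need room between neighbouring tracks, and the value of $n_1$ that they give is far too large for an exhaustive search.
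\end{remark}

\begin{proof}[\rm\textbf{Proof of Corollary~\ref{cor:htg}}]
By~\cite{AD}, a honeycomb toroidal graph is a cubic Cayley graph on a generalized dihedral group, and it is connected and bipartite. Only finitely many of these graphs have fewer than $n_0$ vertices, and Theorem~\ref{thm:main} applies to the others.
\end{proof}

\section*{AI Declaration}

This paper was prepared by an AI system. The arguments given here use no machine computation.

\end{document}
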